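\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\ah}{\widehat a}
\newcommand{\nW}{\widehat{\nabla W}}
\newcommand{\nWJ}{\widehat{\nabla W_J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{The Filippov flow for the aggregation equation\\
with pointy potentials beyond $\lambda$-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

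\begin{document}
\maketitle

\begin{abstract}
Uniqueness of measure solutions of the aggregation equation with a pointy
potential is known when the potential is $\lambda$-convex. We show, in every
dimension, that an attractive tip compensates for an unbounded concavity. The
Hessian may behave like $-k(|x|)$ at the origin, for any nonincreasing
integrable function $k$. The velocity field need not satisfy a one-sided
Lipschitz or Osgood condition. Nevertheless the solution is unique, it is
transported by a unique Filippov flow, and it is H\"older stable in the
Wasserstein distance with every exponent below one. Lipschitz stability holds
under a sharp Dini condition on $k$. We also prove that uniqueness fails for
$|x|^\alpha$ for every $0<\alpha<1$, and for a Lipschitz pointy potential that
misses the integrability condition only by iterated logarithms.
\end{abstract}

\section{Introduction}

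We study measure solutions of the aggregation equation in dimension $d\ge1$,
\begin{equation}\label{eq}
\partial_t\rho=\dv\big((\nabla W*\rho)\rho\big),\qquad t>0,\ x\in\RR^d,
\qquad \rho(0)=\rho^{ini}.
\end{equation}
It describes a population in which a unit mass at $y$ gives the velocity
$-\nabla W(x-y)$ to an individual at $x$. It arises in models of granular media,
swarming and chemotaxis, see the references in \cite{CJLV}. When $W$ has an
attractive conical tip at the origin, bounded solutions blow up in finite time
\cite{BCL} and have to be continued as measures.

Carrillo, James, Lagouti\`ere and Vauchelet \cite{CJLV}, in the version corrected
with Poyato \cite{Err}, proved that this continuation is unique and is given by a
Filippov flow under the following assumptions.
\begin{itemize}
\item[\bf(A0)] $W$ is even and Lipschitz, and $W(0)=0$.
\item[\bf(A1)] $W(x)-\frac\lambda2|x|^2$ is convex for some $\lambda\le0$.
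\item[\bf(A2)] $W$ is $C^1$ away from the origin.
\end{itemize}
The same solutions had been obtained as gradient flows in \cite{CDFLS}, where
quadratic growth is allowed, and (A2) is removed in \cite{CLM}. All these works
rely on (A1). So do the one-dimensional theory of \cite{JV}, the numerical
analysis of \cite{DLV}, and, in the form of a dissipativity condition, the
Lagrangian theory of \cite{CSS}. The extensions beyond (A1) known to us for
arbitrary measures replace a Lipschitz modulus by an Osgood modulus, for the
convexity of the energy \cite{Craig} or for the continuity of the kernel
\cite{IS}. They do not cover a potential as simple as
\begin{equation}\label{example}
W(x)=\frac{|x|}{1+|x|^\gamma}=|x|-|x|^{1+\gamma}+\cdots,\qquad 0<\gamma<1,
\end{equation}
whose gradient has the one-sided modulus $r^\gamma$. For $|x|^\alpha/\alpha$ with
$2-d<\alpha<1$, global radially decreasing solutions are constructed in
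\cite{BGL}, where uniqueness is left open.

In this paper we replace (A1) by the following assumption.
\begin{itemize}
\item[\bf(A1$'$)] $W(x)=\kappa|x|+V(x)$ with $\kappa>0$. The distributional
Hessian of $V$ is $M+N$, where $M$ and $N$ are even functions with values in the
symmetric matrices, $M$ is locally Lipschitz on $\RR^d\setminus\{0\}$, $M=0$ if
$d=1$, and
\[
M(x)\ge0,\qquad |x|\,|M(x)|+|x|^2|\nabla M(x)|\le b,\qquad |N(x)|\le k(|x|).
\]
Here $b$ is a constant, and $k:(0,\infty)\to[0,\infty)$ is nonincreasing with
$\int_0^1k<\infty$.
\end{itemize}
The term $M$ allows for anisotropic tips, and $N$ carries the concavity.
Assumption (A1$'$) implies (A2). It holds for \eqref{example}, and more generally
for Lipschitz potentials $w(|x|)$ with $w'(0^+)>0$ and $|w''|\le k$.

Under (A0) and (A1$'$) we prove existence, uniqueness, representation by the
Filippov flow and stability. In particular, for radial attractive Lipschitz
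potentials whose second derivative is monotone near the origin and bounded away
from it, (A1) can simply be deleted. Counterexamples show that the Lipschitz
regularity cannot be lowered to any H\"older regularity, and that the condition
on $k$ is optimal up to powers of $\log\log(1/r)$.

The reason for uniqueness is that the tip makes a cluster of mass $m$ and size
$r$ collapse in a time of order $r/m$. During this time the concavity amplifies
perturbations at the rate $mk(r)$. The scale $r$ thus contributes $rk(r)$ to the
total growth exponent, and these numbers are summable over dyadic scales. To turn
this into a proof, we measure perturbations in a negative Sobolev norm built on a
graph Laplacian of the solution. The tip makes this Laplacian increase in time,
so that it plays the part of Glimm's interaction potential for conservation laws
\cite{Bressan}.

Section \ref{sec:results} recalls the $\lambda$-convex theory and states the
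results. Section \ref{sec:proof} proves well-posedness, and Section
\ref{sec:sharp} contains the counterexamples. Two technical lemmas are proved in
the Appendix.

\section{Measure solutions and main results}\label{sec:results}

We write $\PP_2(\RR^d)$ for the probability measures with finite second moment
and $d_W$ for the quadratic Wasserstein distance. We set $\ee(x)=x/|x|$ and
$\nW(x)=\nabla W(x)$ for $x\ne0$, and $\ee(0)=\nW(0)=0$. For a symmetric operator
$A$ we write $A[u]=\langle Au,u\rangle$. The notation $p\asymp q$ means
$cq\le p\le Cq$ for positive constants $c,C$.

\subsection{Solutions and characteristics}

\begin{definition}
A solution of \eqref{eq} is a narrowly continuous curve $(\rho(t))_{t\ge0}$ of
probability measures such that $\iint|\nW(x-y)|\rho(t,dx)\rho(t,dy)$ is locally
integrable on $[0,\infty)$ and, in the sense of distributions,
\[
\partial_t\rho+\dv(\ah_\rho\rho)=0,\qquad
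\ah_\rho(t,x)=-\int\nW(x-y)\,\rho(t,dy).
\]
\end{definition}

Assume (A0) and (A2), so that $\ah_\rho$ is bounded. A \emph{characteristic} is a
Lipschitz curve with $\dot x=\ah_\rho(t,x)$ for a.e.\ $t$. A \emph{Filippov
characteristic} is a Lipschitz curve with
\[
\dot x(t)\in\bigcap_{r>0}\ \bigcap_{|\mathcal N|=0}
\overline{\rm co}\ \ah_\rho\big(t,B(x(t),r)\setminus\mathcal N\big)
\qquad\text{for a.e. }t .
\]
At least one Filippov characteristic starts from each point \cite{Filippov}. By
the superposition principle \cite[Theorem 8.2.1]{AGS}, on each interval $[0,T]$
there is a random characteristic $X$ such that $X(t)$ has law $\rho(t)$ for all
$t$.

\subsection{The $\lambda$-convex case}

\begin{theorem}[\cite{CJLV,Err}]\label{old}
Assume (A0)--(A2). For each $\rho^{ini}\in\PP_2(\RR^d)$ there is a unique solution
$\rho\in C([0,\infty),\PP_2(\RR^d))$. It equals $Z_\rho(t,\cdot)_\#\rho^{ini}$,
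where $Z_\rho$ is the unique Filippov flow of $\ah_\rho$, and $Z_\rho(\cdot,x)$ is
a characteristic for $\rho^{ini}$-a.e.\ $x$. Two solutions satisfy
$d_W(\rho(t),\tilde\rho(t))\le e^{-\lambda t}d_W(\rho(0),\tilde\rho(0))$.
\end{theorem}

We shall use this theorem in Lagrangian form. Let $\Omega$ be a probability
space. For $X\in L^2(\Omega;\RR^d)$ with law $\rho^{ini}$, put
$S_tX=Z_\rho(t,X)$. This curve solves $\dot X=F(X)$, where
$F(X)(\omega)=-\int\nW(X(\omega)-X(\omega'))\,d\omega'$. Symmetrizing in
$(\omega,\omega')$ and using (A1), as in \cite{Err}, gives
$\langle F(X)-F(Y),X-Y\rangle\le|\lambda|\,\|X-Y\|^2$. Hence, if
$\dot X=F(X)+R$,
\begin{equation}\label{forced}
\|X(t)-S_tY\|\le e^{|\lambda|t}\Big(\|X(0)-Y\|+\int_0^t\|R\|\,ds\Big).
\end{equation}
In particular $(S_t)$ is a semigroup of Lipschitz maps of $L^2(\Omega;\RR^d)$.

\subsection{Pointy potentials without $\lambda$-convexity}

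Our main result is the following.

\begin{theorem}\label{main}
Let $W$ satisfy (A0) and (A1$'$).
\begin{enumerate}
\item[(i)] For each $\rho^{ini}\in\PP_2(\RR^d)$, equation \eqref{eq} has exactly
one solution $\rho$, and $\rho\in C([0,\infty),\PP_2(\RR^d))$.
\item[(ii)] Exactly one Filippov characteristic $Z_\rho(\cdot,x)$ starts from each
$x\in\RR^d$. It is a characteristic, and $\rho(t)=Z_\rho(t,\cdot)_\#\rho^{ini}$.
\item[(iii)] For $T>0$ and $\theta\in(0,1)$ there is $C=C(W,T,\theta)$ such that,
for all $t\le T$ and any two solutions with $d_0=d_W(\rho(0),\tilde\rho(0))$,
\[
d_W(\rho(t),\tilde\rho(t))\le C(d_0+d_0^\theta),\qquad
|Z_\rho(t,x)-Z_\rho(t,y)|\le C(|x-y|+|x-y|^\theta).
\]
\item[(iv)] If moreover
\begin{equation}\label{dini}
\int_0^1k(r)\log(1/r)\,dr<\infty,
\end{equation}
then (iii) holds with $\theta=1$, and $d_W(\rho(t),\tilde\rho(t))\le2e^{Ct}d_0$
for all $t\ge0$, with $C=C(W)$.
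\end{enumerate}
\end{theorem}

By (ii), finitely supported data evolve as sticky particles. By (iii), these
particle solutions converge to $\rho$, with a rate, when their initial data
converge to $\rho^{ini}$.

\begin{remark}\label{radial}\rm
Let $W(x)=w(|x|)$, where $w\in C^2(0,\infty)$ is Lipschitz, $w(0)=0$,
$w'(0^+)>0$, and $|w''|\le k$ with $k$ nonincreasing and integrable at $0$. Then
(A1$'$) holds. If $d=1$, take $\kappa=w'(0^+)$. If $d\ge2$, take
$\kappa=w'(0^+)/2$, so that
\[
D^2V=w''\,\ee\otimes\ee+\frac{w'-\kappa}{|x|}(I-\ee\otimes\ee).
\]
Let $M$ be the last term multiplied by a smooth radial cutoff, equal to $1$ near
$0$ and supported where $w'\ge\kappa$. The remainder satisfies $|N|\le k+C$.
\end{remark}

\begin{corollary}\label{cor}
Let $W(x)=w(|x|)$, where $w\in C^2(0,\infty)$ is Lipschitz, $w(0)=0$, and $w''$ is
bounded on $[1,\infty)$. Assume that near $0$ we have $w'\ge0$ and $w''$ is
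monotone. Then \eqref{eq} has exactly one solution for each
$\rho^{ini}\in\PP_2(\RR^d)$, and it is the pushforward of $\rho^{ini}$ by its
Filippov flow.
\end{corollary}

\begin{proof}
If $w''$ is bounded below, Theorem \ref{old} applies. Otherwise $-w''$ is
positive, nonincreasing and integrable near $0$. Then $w'(0^+)>0$, and Remark
\ref{radial} applies.
\end{proof}

\subsection{Optimality of the assumptions}

The tip is needed. If $W(x)=-|x|^{3/2}$ near the origin, then $k$ is integrable,
but a Dirac mass can either stay at rest or split in two. Condition \eqref{dini}
is needed in (iv), as the next statement shows. Within the class of Corollary
\ref{cor}, Lipschitz stability is therefore equivalent to
$\int_0^1(w'')_-\log(1/r)\,dr<\infty$.

\begin{proposition}\label{notlip}
Let $w$ be as in Corollary \ref{cor}, with
$\int_0^1(w'')_-\log(1/r)\,dr=\infty$. Then for every $T>0$ the ratio
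$\sup_{t\le T}d_W(\rho(t),\tilde\rho(t))/d_W(\rho(0),\tilde\rho(0))$ is unbounded
over pairs of solutions.
\end{proposition}

Slightly beyond (A0) and (A1$'$), uniqueness itself is lost.

\begin{theorem}\label{nonuniq}
Let $d\ge1$. Equation \eqref{eq} has two different solutions with the same
compactly supported initial datum in each of the following cases.
\begin{enumerate}
\item[(a)] $W(x)=|x|^\alpha/\alpha$, for any $0<\alpha<1$.
\item[(b)] $W(x)=w(|x|)$, for a suitable Lipschitz function
$w\in C^\infty(0,\infty)$ with $w'(0^+)=1$, $w''=0$ for large $r$, and
\[
|w''(r)|\le C\,\frac{\log\log(1/r)}{r\log(1/r)}\qquad\text{for small }r .
\]
\end{enumerate}
For $t>0$ both solutions consist of finitely many sticky particles.
\end{theorem}

By (a), the threshold $\alpha\ge1$ of the uniqueness theory in \cite{CDFLS} is
optimal. Case (b) should be compared with
$k(r)=1/\big(r\log(1/r)(\log\log(1/r))^2\big)$, which Theorem \ref{main} allows.

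\begin{remark}\rm
Three questions are not settled here. The first is uniqueness in the remaining
borderline range, for instance $k(r)=1/(r\log(1/r))$. The second is whether the
upper bounds on $M$ can be dropped. Because of these bounds and of the tip,
(A1$'$) complements (A1) and does not contain it. The third is uniqueness within
the radially decreasing class of \cite{BGL}, since our counterexamples are
supported on a line.
\end{remark}

\section{Existence and uniqueness}\label{sec:proof}

Throughout this section $W$ satisfies (A0) and (A1$'$). The constants $c,C>0$
depend only on $d$ and $W$. They never depend on the parameters $J,\eta,\Lambda$
introduced below.

\subsection{Regularized potentials and a one-sided estimate}

Let $r_j=2^{-j}$ for $j\in\mathbb Z$. Let $\varphi_J$ be a standard even mollifier
supported in $\{|x|\le r_J/4\}$, and set
\[
W_J=\kappa|x|+V*\varphi_J-V*\varphi_J(0),\qquad W_\infty=W .
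\]
For finite $J$, the potential $W_J$ keeps the tip and satisfies (A0)--(A2) with
some $\lambda_J$. We denote the associated objects by $F_J$ and $S^J_t$. Since
$V$ is Lipschitz and $k(r)\le C(1+1/r)$,
\begin{equation}\label{approx}
|\nWJ(x)-\nW(x)|\le C\min\{1,\ r_J+r_J/|x|\}\,\one_{x\ne0}.
\end{equation}
Away from the origin $D^2W_J=M_J+N_J$, with $M_J=\kappa D^2|x|+M*\varphi_J$ and
$N_J=N*\varphi_J$. Treating $|x|>r_J$ and $|x|\le r_J$ separately, we find
\begin{equation}\label{MJ}
M_J\ge0,\qquad |x|\,|M_J|+|x|^2|\nabla M_J|\le C.
\end{equation}
Likewise $|N_J(x)|\le k(|x|/2)$ for $|x|>r_J$, and $|N_J(x)|\le k_J/r_J$ for
$|x|\le r_J$, where $k_J=C\int_0^{r_J}k$. For $j<J$ put $k_j=r_jk(r_j/4)$, which
is at most $8\int_{r_j/8}^{r_j/4}k$.

Given $\eta\in(0,1)$, we can therefore choose $j_0\ge3$, as large as we wish, and
then $\Lambda\ge1$, such that for all $J\ge j_0$
\begin{equation}\label{kbar}
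\sum_{j=j_0}^Jk_j\le\eta,\qquad
|N_J(x)|\le\bar k(x):=\eta\Lambda+\sum_{j=j_0}^J\frac{k_j}{r_j}\one_{|x|\le r_j}.
\end{equation}
Under \eqref{dini} we also require $\sum_{j=j_0}^Jjk_j\le\eta$. From now on
$J\ge j_0$, and we redefine $k_j=0$ for $j\notin[j_0,J]$. The number $\eta$ is
always small enough in terms of the constants $c,C$.

The compression exerted by the tip on a pair $(x,y)$, in the presence of a
probability measure $\rho$, is
\[
\chi(x,y)=\int\gamma(x,y,z)\,\rho(dz),\qquad
\gamma(x,y,z)=\big(\ee(x-z)-\ee(y-z)\big)\cdot\ee(x-y)\ge0 .
\]

\begin{lemma}\label{geom}
For every $x$ and every Borel set $A\not\ni x$,
\[
\int_A\chi(x,y)\,\rho(dy)\ge\rho(A)\Big(\rho(\{x\})+\tfrac12\rho(A)\Big).
\]
\end{lemma}

\begin{proof}
The atom at $x$ gives the first term, because $\gamma(x,y,x)=1$. If
$\vartheta_x,\vartheta_y,\vartheta_z$ are the angles of a possibly flat triangle
$xyz$, then $\gamma(x,y,z)=\cos\vartheta_x+\cos\vartheta_y$. The three cosines add
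up to at least $1$. Hence
\[
\gamma(x,y,z)+\gamma(x,z,y)\ge1+\ee(x-y)\cdot\ee(x-z),
\]
and this also holds for $y=z\ne x$. Integrate over $(y,z)\in A\times A$. The
scalar product contributes $|\int_A\ee(x-y)\rho(dy)|^2\ge0$.
\end{proof}

The next lemma replaces the one-sided Lipschitz estimate.

\begin{lemma}\label{osl}
Let $J\le\infty$, $\ah=-\nWJ*\rho$ and $\ell=|x-y|>0$. Then
\begin{equation}\label{eq:osl}
(\ah(x)-\ah(y))\cdot\ee(x-y)\le-\frac\kappa2\chi(x,y)+\Lambda\ell
+2\sum_jk_j\min\Big\{1,\frac\ell{r_j}\Big\}\rho(U_j),
\end{equation}
where $U_j=\{z:\ 0<\min(|z-x|,|z-y|)\le2r_j\}$.
\end{lemma}

\begin{proof}
Let $J<\infty$. Integrate the inequality $D^2(V*\varphi_J)\ge-\bar k$ along the
segment $[x-z,y-z]$. This shows that a point $z$ contributes to the left-hand
side at most
\[
-\kappa\gamma(x,y,z)+\Lambda\ell
+2\sum_jk_j\min\{1,\ell/r_j\}\,\one_{{\rm dist}(z,[x,y])\le r_j}.
\]
If $z$ is in the closed ball with diameter $[x,y]$, then $\gamma(x,y,z)\ge1$, and
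the last term is at most $2\eta\le\kappa\gamma/2$. If $z$ is outside this ball,
then $\min(|z-x|,|z-y|)\le\sqrt2\,{\rm dist}(z,[x,y])$, so the indicator is at
most $\one_{U_j}(z)$. Integration in $z$ gives \eqref{eq:osl}. The case
$J=\infty$ follows by passing to the limit with \eqref{approx}.
\end{proof}

\subsection{The characteristic flow}

In this subsection $\rho$ is any solution of \eqref{eq} and $J=\infty$. We first
show that mass cannot stay long near a characteristic without merging with it.

\begin{lemma}\label{residence}
Let $x(\cdot)$ be a characteristic and $\pi_j(t)=\rho(t,\{0<|y-x(t)|\le r_j\})$.
Then
\[
\int_0^T\pi_i(t)\,dt\le Cr_i(i+\Lambda T)\qquad\text{for all }i\ge1 .
\]
\end{lemma}

\begin{proof}
Put $r=r_i$, $\phi(\ell)=(1+\ell/r)^{-2}$ and
$\Phi(t)=\int\phi(|x(t)-y|)\rho(t,dy)$. The superposition principle gives, for
a.e.\ $t$,
\[
\dot\Phi=\int_{y\ne x}\phi'(|x-y|)\,(\ah_\rho(x)-\ah_\rho(y))\cdot\ee(x-y)\,\rho(dy).
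\]
Write $p_n=\pi_{i-n}$ for $n\ge0$ and $p_*=\rho(\{x\})$. We have
\[
\Phi\asymp p_*+\sum_{n\ge0}4^{-n}p_n,\qquad
-r\phi'(\ell)\asymp\sum_{n\ge0}8^{-n}\one_{\ell\le2^nr}.
\]
Let $\ell=|x-y|\le2^nr$. If $r_j\le2^nr$, then $\rho(U_j)\le p_{n+2}$. Otherwise
$j<i$ and $\rho(U_j)\le\pi_{j-2}$. So the positive terms in \eqref{eq:osl} add up
to at most
\[
2\eta\,p_{n+2}+2^{n+1}r\,\Theta,\qquad
\Theta:=\Lambda+\sum_{j<i}k_j\pi_{j-2}/r_j .
\]
With Lemma \ref{geom} we obtain
\[
\dot\Phi\ge(c-C\eta)G-C\Phi\Theta,\qquad
G:=\frac1r\sum_{n\ge0}8^{-n}p_n(p_*+p_n).
\]
The Cauchy--Schwarz inequality gives $(\sum4^{-n}p_n)^2\le2\sum8^{-n}p_n^2$, hence
$G\ge c\,\pi_i\Phi/r$. Since $\pi_i\le4\Phi$ and $\Theta\ge1$, it follows that
\[
\frac d{dt}\log(\Phi+r)\ge c\,\frac{\pi_i}{r}-C\Theta .
\]
Now $0\le\Phi\le1$. Thus $Y_i=\int_0^T\pi_i/r_i\,dt$ satisfies
$Y_i\le C(i+\Lambda T)+C\eta\max_{1\le j<i}Y_j$, and we conclude by induction on
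$i$.
\end{proof}

\begin{proposition}\label{flow}
Every solution satisfies Theorem \ref{main}(ii), and its flow satisfies the
estimates in (iii) and (iv).
\end{proposition}

\begin{proof}
Let $x(\cdot)$ and $y(\cdot)$ be characteristics, with associated masses $\pi^x_j$
and $\pi^y_j$, and let $\ell=|x-y|$. For $i\ge1$, Lemma \ref{osl} gives
\[
\frac d{dt}\log(\ell+r_i)\le\Lambda
+2\sum_j\frac{k_j}{\max(r_i,r_j)}\,(\pi^x_{j-1}+\pi^y_{j-1}).
\]
By Lemma \ref{residence}, the integral of the right-hand side over $[0,T]$ is at
most $C\Lambda T+C\sum_jjk_j\min(1,2^{i-j})$. The last sum is at most $\eta i$,
and it is at most $\eta$ under \eqref{dini}. Therefore
\[
\ell(t)\le Ce^{C\Lambda T}r_i^{-C\eta}(\ell(0)+r_i),\qquad t\le T,
\]
and the factor $r_i^{-C\eta}$ is absent under \eqref{dini}. If $\ell(0)=0$, letting
$i\to\infty$ shows that characteristics are unique. Otherwise we take
$r_i\asymp\min(\ell(0),1)$ and obtain the claimed estimates, since $\eta$ is
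arbitrarily small.

It remains to show that a Filippov characteristic $x(\cdot)$ is a characteristic.
If $\rho(t)$ has no atom at $x(t)$, then $\ah_\rho(t,\cdot)$ is continuous at
$x(t)$, and the differential inclusion is an equation at that time. For the other
times, let $X$ be the random characteristic given by superposition. Two Lipschitz
curves have the same derivative a.e.\ on the set where they coincide. By Fubini's
theorem, for a.e.\ $t$, almost surely $X(t)=x(t)$ implies
$\dot x(t)=\ah_\rho(t,x(t))$. If $\rho(t)$ has an atom at $x(t)$, the event
$X(t)=x(t)$ has positive probability, so the equation holds again. Finally,
uniqueness of characteristics gives $X(t)=Z_\rho(t,X(0))$, which is the
pushforward formula.
\end{proof}

\subsection{Stability for sums of Dirac masses}

The Lipschitz constant $e^{|\lambda_J|t}$ of $S^J_t$ is far too large to pass to
the limit. The core of the proof is the following improvement.

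\begin{proposition}\label{lip}
For every $\sigma>0$ there is $C_\sigma$ such that, for all large $J$, all $t\ge0$
and all $X,Y\in L^2(\Omega;\RR^d)$,
\[
\|S^J_tX-S^J_tY\|\le C_\sigma e^{C_\sigma t}\,2^{\sigma J}\|X-Y\| .
\]
Under \eqref{dini}, the factor in front of $\|X-Y\|$ can be replaced by
$2e^{3\Lambda t}$, with $\Lambda$ independent of $J$.
\end{proposition}

Let $\rho(t)$ be a finitely supported solution for $W_J$, with $J<\infty$. Between
two collisions we identify $L^2(\rho(t);\RR^d)$ with a fixed Euclidean space by
labelling the particles. Write $u_{xy}=u(x)-u(y)$. All integrals below are taken
with respect to $\rho$. An even kernel $A$, with scalar or symmetric matrix
values, defines a symmetric operator
\[
\LL_Au(x)=\int_{y\ne x}A(x-y)u_{xy}\,\rho(dy),\qquad
\LL_A[u]=\frac12\iint A(x-y)u_{xy}\cdot u_{xy}.
\]
The linearization of the particle system is
\begin{equation}\label{lin}
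\dot\xi=-L\xi-K\xi,\qquad L=\LL_{M_J}\ge0,\qquad K=\LL_{N_J}.
\end{equation}
We also set $\bar K=\LL_{\bar k}$.

Fix an index $n\in[j_0,J]$. For all integers $j\le J$ let
$\eps_j=2^{-|j-n|/2}+\eta^{-1}\sum_i2^{-|i-j|/2}k_i$. Then
\begin{equation}\label{eps}
\eps_n\ge1,\qquad k_j\le\eta\eps_j,\qquad\sum_j\eps_j\le12,\qquad
\eps_i\le2^{|i-j|/2}\eps_j .
\end{equation}
Define a convex nonincreasing $C^1$ function and an operator by
\[
g(r)=2\sum_{j\le J}\frac{\eps_j}{r_j}\Big(1-\frac r{4r_j}\Big)_+^2,\qquad
H=\Lambda+\LL_{g(|\cdot|)} .
\]
The \emph{index} of $r\ge0$ is the largest $i\le J$ with $r\le r_i$. If $r$ has
index $i$, then
\begin{equation}\label{g}
\sum_{j\le J}\frac{\eps_j}{r_j}\one_{r\le r_j}\le g(r)\le C\frac{\eps_i}{r_i},
\qquad
\frac12\sum_{j\le J}\frac{\eps_j}{r_j^2}\one_{r\le2r_j}\le|g'(r)|
\le C\frac{\eps_i}{r_i^2}.
\end{equation}
In particular $r|g'(r)|\le Cg(r)$ and $1\le H\le\Lambda+C2^J$. Finally, put
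$m_r(x)=\rho(\{|y-x|\le r\})$ and
\[
E_r(u)=\iint_{|x-y|\le r}m_r(x)|u_{xy}|^2,\qquad
\BB[u]=\Lambda^2\|u\|^2+\sum_{j\le J}\frac{\eps_j}{r_j^2}E_{r_j}(u).
\]

\begin{lemma}\label{operators}
Between collisions, the following hold for all $u,v$:
\begin{enumerate}
\item[(a)] $\pm K\le\bar K\le\eta H$, \ $\|Hu\|^2\le C\BB[u]$, \ and \
$\|Ku\|^2+\|\bar Ku\|^2\le C\eta^2\BB[u]$;
\item[(b)] $\dot H[u]\ge c\,\BB[u]-C\Lambda H[u]$;
\item[(c)] $|\langle Hu,Lv\rangle-\langle Lu,Hv\rangle|\le C\BB[u]^{1/2}\BB[v]^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_ju(x)=\int_{|x-y|\le r_j}|u_{xy}|\rho(dy)$. By the Cauchy--Schwarz
inequality, $\|I_ju\|^2\le E_{r_j}(u)$.

(a) The first claim follows from \eqref{kbar}, \eqref{eps}, \eqref{g} and
$\LL_1\le1$. Moreover $\|Hu\|$, $\eta^{-1}\|Ku\|$ and $\eta^{-1}\|\bar Ku\|$ are
all at most $C\Lambda\|u\|+C\sum_j\eps_jr_j^{-1}\|I_ju\|$. This is at most
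$C\BB[u]^{1/2}$, because $\sum\eps_j\le12$.

(b) With $\ell=|x-y|$ we have
$\dot H[u]=\frac12\iint g'(\ell)\,\dot\ell\,|u_{xy}|^2$, and we insert
\eqref{eq:osl}. By \eqref{g} and Lemma \ref{poincare}(i), the term with $\chi$
contributes at least $c\sum_j\eps_jr_j^{-2}E_{r_j}(u)$. This is at least
$c\,\BB[u]-c\Lambda H[u]$. The term $\Lambda\ell$ costs at most $C\Lambda H[u]$.

In the last term of \eqref{eq:osl} we use
$\rho(U_j)\le m_{2r_j}(x)+m_{2r_j}(y)$ and the symmetry in $(x,y)$. We sort the
pairs by the index $i$ of $\ell$. The terms with $j>i$ cost at most
$C\eta\sum_i\eps_ir_i^{-2}E_{r_i}(u)$. By Lemma \ref{poincare}(ii), those with
$j\le i$ cost at most
\[
C\eta\sum_{j\le i}\frac{\eps_i\eps_j}{r_ir_j}\iint_{\ell\le r_i}m_{2r_j}(x)|u_{xy}|^2
\le C\eta\sum_{j\le i}\eps_i\eps_j
\Big(\frac{E_{r_i}(u)}{r_i^2}+\frac{E_{4r_j}(u)}{r_j^2}\Big).
\]
Both costs are at most $C\eta\BB[u]$, and are absorbed for small $\eta$.

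(c) Write $g_{xy}=g(|x-y|)$ and $M_{xy}=M_J(x-y)$. The quantity to be estimated is
\[
\iiint\Xi(g_{xz}M_{xy}),\qquad
\Xi(S):=u_{xz}\cdot Sv_{xy}-u_{xy}\cdot Sv_{xz},
\]
where only triples of distinct points contribute. For a fixed matrix $S$, the
expression $\Xi(S)$ changes sign under each transposition of $x,y,z$. So the six
orderings of a triple contribute together $\Xi(S)$, with
\[
S=(g_{xz}-g_{yz})(M_{xy}-M_{xz})+(g_{xy}-g_{xz})(M_{yz}-M_{xz}).
\]
Label the triple so that $\ell=|x-y|\le|y-z|\le|x-z|=D$. Then $|y-z|\ge D/2$. By
\eqref{MJ} we have $|M_{xy}-M_{xz}|\le C/\ell$ and
$|M_{yz}-M_{xz}|\le C\ell/D^2$. For the latter, use the gradient bound if
$\ell\le D/2$ and the size bound otherwise. If $\ell$ and $D$ have indices $i$ and
$j$, then $j\le i$ and
\[
|S|\le C|g'(D/2)|+C\big(g(\ell)-g(D)\big)\frac\ell{D^2}
\le C\,\frac{\eps_i+\eps_j}{r_j^2}.
\]
Here we used $D>r_j/2$ and $\ell g(\ell)\le C\eps_i$ when $j<J$, and
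$g(\ell)-g(D)\le D|g'(0)|$ when $j=J$. The left-hand side of (c) is thus at most
\[
C\sum_{j\le i}\frac{\eps_i+\eps_j}{r_j^2}
\big(\|I_iu\|\,\|I_jv\|+\|I_ju\|\,\|I_iv\|\big).
\]
The sequence $\sqrt{\eps_j}\,\|I_ju\|/r_j$ has $\ell^2$ norm at most
$\BB[u]^{1/2}$, and \eqref{eps} gives
\[
\frac{\eps_i+\eps_j}{\sqrt{\eps_i\eps_j}}\,\frac{r_i}{r_j}\le2\cdot2^{-3(i-j)/4}.
\]
Young's convolution inequality concludes the proof.
\end{proof}

Lemma \ref{abstract} in the Appendix turns (a)--(c) into an energy estimate. There
is a constant $\sigma_0>0$ such that, for $0<\sigma\le\sigma_0$ and any solution
of \eqref{lin}, the quantity $\EE=H^{-\sigma}[\xi]$ satisfies
\begin{equation}\label{energy}
\dot\EE+c\sigma H^{1-\sigma}[\xi]\le C\Lambda\EE
+2\min\big\{\eta H^{1-\sigma}[\xi],\ \bar K[\xi]\big\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{lip}]
By \eqref{forced} and the density of simple functions, we may assume that
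$\Omega$ is finite, with positive weights. Let $\xi_0=Y-X$ and
$X^s(t)=S^J_t(X+s\xi_0)$. This is a Lipschitz function of $s$.

\medskip\noindent{\bf Linearization across collisions.}
The Hessian of $V*\varphi_J$ is bounded, and $\chi(x,y)\ge\rho(\{x\})$. So the
distance $\ell>0$ between two particles satisfies $\dot\ell\le C_J\ell-\kappa m_*$,
where $m_*$ is the smallest weight. Hence particles that meet stay together, and
particles at a small distance $h$ meet within a time $O(h)$.

Fix $s$. Let $t_1<\dots<t_p$ be the positive collision times of $X^s$, and put
$t_0=0$, $t_{p+1}=\infty$. Let $\Pi_l$ be the orthogonal projection onto the
vectors that are constant on each cluster of $X^s(t_l)$. The quotients
$\xi^h=(X^{s+h}-X^s)/h$ are locally bounded in $t$, uniformly in $h$, and
$\xi^h=\Pi_l\xi^h$ after the time $t_l+O(h)$. The forces inside a cluster cancel in
the equation for $\Pi_l\xi^h$, and the other forces are smooth before $t_{l+1}$.
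Thus the functions $\Pi_l\xi^h$ are uniformly Lipschitz on compact subsets of
$[0,t_{l+1})$ as $h\to0$.

Along a subsequence, $\xi^h$ therefore converges for $t\notin\{t_l\}$ to a locally
bounded function $\xi$. This function solves \eqref{lin} on each $(t_l,t_{l+1})$,
and
\[
\xi(0^+)=\Pi_0\xi_0,\qquad\xi(t_l^+)=\lim_{t\uparrow t_l}\Pi_l\xi(t).
\]
The kernel $g(|X^s(t,\omega)-X^s(t,\omega')|)$ defines $H(t)$ on all of
$L^2(\Omega;\RR^d)$. This operator is continuous in $t$, and $H(t_l)$ commutes
with $\Pi_l$. So neither $\EE$ nor $\|\xi\|$ increases at a collision, and
\eqref{energy} can be integrated over any interval $[0,t]$.

It now suffices to bound $\|\xi(t)\|$. Indeed, such a bound holds for
$\|\partial_sX^s(t)\|$ at a.e.\ $(s,t)$. Integration in $s$ then gives the
proposition for a.e.\ $t$, and by continuity for all $t$.

\medskip\noindent{\bf The general case.}
We may assume $\sigma\le\sigma_0$. Take $\eta\le c\sigma/2$ in \eqref{energy}. Then
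$\EE(t)\le e^{C\Lambda t}\|\xi_0\|^2$, and so
$\|\xi(t)\|^2\le(\Lambda+C2^J)^\sigma e^{C\Lambda t}\|\xi_0\|^2$.

\medskip\noindent{\bf The Dini case.}
Take $j_0\ge1/\sigma_0$. For each $n\in[j_0,J]$ we use \eqref{energy} with
$\sigma=1/n$ and with the operator $H$ built from this $n$. Let $K_n$ be the
operator $\LL_A$ with $A=r_n^{-1}\one_{|x|\le r_n}$. Then $0\le K_n\le2^n$, and
$K_n\le H$ because $\eps_n\ge1$. The power $1-\sigma$ is operator monotone
\cite[Theorem V.1.9]{Bhatia}, so $K_n\le2K_n^{1-\sigma}\le2H^{1-\sigma}$. Hence
\[
\int_0^tK_n[\xi]\le Cn\Big(\|\xi_0\|^2+\Lambda\int_0^t\|\xi\|^2
+\int_0^t\bar K[\xi]\Big).
\]
We have $\bar K\le\Lambda+\sum k_nK_n$ and $\sum nk_n\le\eta$. For $C\eta\le1/2$
we deduce $\int_0^t\bar K[\xi]\le\|\xi_0\|^2+3\Lambda\int_0^t\|\xi\|^2$. By
\eqref{lin}, $\frac d{dt}\|\xi\|^2\le2\bar K[\xi]$. Gronwall's lemma now gives
$\|\xi(t)\|^2\le3e^{6\Lambda t}\|\xi_0\|^2$.
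\end{proof}

\subsection{Existence}

Let $\rho_J$ be the solution for $W_J$ with datum $\rho^{ini}$. The velocities are
bounded uniformly in $J$, so these curves are uniformly Lipschitz for $d_W$. A
subsequence converges narrowly, for every $t$, to a $d_W$-Lipschitz curve $\rho$.
As in \cite[Lemma 3.1]{CJLV}, we write the flux tested against $\nabla\phi$ in the
symmetric form
\[
-\frac12\iint(\nabla\phi(x)-\nabla\phi(y))\cdot\nWJ(x-y)\,\rho_J(dx)\rho_J(dy).
\]
By \eqref{approx}, the integrand converges uniformly to the corresponding one for
$W$, which is bounded and continuous. Hence $\rho$ is a solution of \eqref{eq}.

\subsection{Uniqueness and stability}

Let $\rho$ and $\tilde\rho$ be any two solutions with data in $\PP_2(\RR^d)$, and
let $(X_0,Y_0)$ be an optimal coupling of these data. By Proposition \ref{flow},
$X(t)=Z_\rho(t,X_0)$ has law $\rho(t)$. It solves $\dot X=F_J(X)+R_J$, where, by
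\eqref{approx},
\[
|R_J|\le C\min\Big\{1,\ r_J+r_J\sum_{j=1}^J\pi_j/r_j\Big\}
\]
along each characteristic. Lemma \ref{residence} gives
$\int_0^T|R_J|^2dt\le C_TJ^2r_J$ almost surely. Thus
$\int_0^T\|R_J\|\,dt\le C_TJ2^{-J/2}$.

We now use the error formula for Lipschitz semigroups, see \cite{Bressan}, and
\cite{CGS} for its use with Wasserstein distances. Let ${\rm Lip}_J$ be the
supremum of the Lipschitz constants of $S^J_t$ for $t\le T$. For $t=nh\le T$,
\eqref{forced} gives
\begin{align*}
\|X(t)-S^J_tX_0\|&\le\sum_{i=1}^n
\big\|S^J_{t-ih}X(ih)-S^J_{t-ih}S^J_hX((i-1)h)\big\|\\
&\le{\rm Lip}_J\,e^{|\lambda_J|h}\int_0^t\|R_J\|\,ds .
\end{align*}
Let $h\to0$, and argue in the same way for $\tilde\rho$. We obtain
\[
d_W(\rho(t),\tilde\rho(t))\le{\rm Lip}_J\,\big(d_0+C_TJ2^{-J/2}\big),\qquad t\le T .
\]
Apply Proposition \ref{lip} with $\sigma=(1-\theta)/3$. If $d_0=0$, letting
$J\to\infty$ proves uniqueness. If $d_0$ is small, the choice
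$2^{-J}\asymp d_0^3$ proves (iii), and otherwise a fixed $J$ does. Under
\eqref{dini} we let $J\to\infty$ and obtain (iv). This completes the proof of
Theorem \ref{main}. \qed

\section{Counterexamples}\label{sec:sharp}

The potentials in this section are radial. Particles on a line then stay on it,
so we may take $d=1$.

\subsection{Loss of Lipschitz stability}

\begin{proof}[Proof of Proposition \ref{notlip}]
On some interval $(0,r_*]$, both $f=w'$ and $k=-w''$ are positive and
nonincreasing. Let $a=2f(0^+)$. We may assume $aT<r_*/2$. Place $n$ particles of
mass $1/n$ at the points $x_i=ih$ at time $T$, with $nh<r_*/2$, and solve the
particle system in the backward time $\tau=T-t$.

The backward derivative of a gap $x_{i+1}-x_i$ tends to $a/n$ as the gap tends to
$0$, so no collision occurs. Since $f$ is nonincreasing,
$\frac d{d\tau}(x_j-x_i)\le a(j-i)/n$ for $i<j$. In particular the diameter stays
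below $r_*$. The divergence of the forward vector field is
$\frac1n\sum_{i\ne j}k(|x_i-x_j|)$. By Liouville's formula, the differential of
the forward flow from time $0$ to time $T$ has a singular value at least
\[
\exp\Big(\frac1{n^2}\sum_{i\ne j}\int_0^Tk\big(|i-j|(h+a\tau/n)\big)\,d\tau\Big).
\]
Let $h\to0$ and then $n\to\infty$. By Fatou's lemma, the lower limit of the
exponent is at least
\[
\int_0^{1/2}\!\!\int_0^Tk(a\tau s)\,d\tau\,ds
=\frac1a\int_0^{aT/2}k(r)\log\frac{aT}{2r}\,dr=\infty .
\]
For ordered configurations, $d_W$ is $n^{-1/2}$ times the Euclidean distance. The
proposition follows.
\end{proof}

\subsection{Chains of particles}

We prove Theorem \ref{nonuniq} with an infinite chain of lighter and lighter
particles. Each one sits near an unstable equilibrium, where the attraction of its
predecessor balances the stretching caused by the earlier ones. The instability
rates tend to infinity along the chain, so a perturbation can come in from the far
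end in finite time. As in the examples of Bressan and Nguyen \cite{BN} for
pressureless gases, we build solutions backward in time by successive splittings.

We work with sticky particles of total mass $1$ and center of mass $0$ which solve
\begin{equation}\label{ode}
\dot x_i=x_i-\sum_{x_j\ne x_i}m_jf(|x_i-x_j|)\,{\rm sign}(x_i-x_j).
\end{equation}
Let $\delta>0$ be small, and put $\delta_n=\delta/n^2$, $R_1=1$ and
$R_{n+1}=\delta_nR_n$. We consider two cases.
\begin{enumerate}
\item[(a)] $q_n=1-\alpha$ and $f(s)=s^{\alpha-1}$. Then $e^{-t}x_i(t)$ solves the
particle system for $|x|^\alpha/\alpha$ in the time variable
$(1-e^{-(2-\alpha)t})/(2-\alpha)$.
\item[(b)] $q_n=3/(n+11)$ and $\log f(s)=-\sum_nq_n\psi(\log(s/R_n))$. Here
$\psi\in C_c^\infty(-3,3)$, $|\psi|\le1$, $|\psi'|\le1$, and $\psi(u)=u$ for
$|u|\le\log2$. Let $w'(r)=f(r)-r$ on $(0,2]$, extended smoothly so as to be
constant for large $r$. For configurations of diameter at most $2$, \eqref{ode} is
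the particle system for $w(|x|)$. Since $\log(1/R_n)\sim2n\log n$, the function
$w$ has the properties stated in Theorem \ref{nonuniq}(b).
\end{enumerate}
In both cases $f(1)=1$, $|sf'(s)|\le f(s)$, and
\[
f(s)=f(R_n)(s/R_n)^{-q_n}\ \text{ on }[R_n/2,2R_n],\qquad
f\ge\tfrac34f(R_n)\ \text{ on }(0,R_n].
\]
Put $\omega_0=1$, $\omega_n=(1+q_n)\omega_{n-1}$ and $\ell_n=\log(1/\delta_n)$. In
case (b), $\omega_n\asymp n^3$. So in both cases the times
\[
T_n=\Gamma\sum_{i\ge n}\frac{\ell_i}{q_i\omega_i}
\]
are finite and tend to $0$. We shall take $\delta$ small and then $\Gamma$ large.
The constants $c,C$ below are independent of $\delta$, $\Gamma$ and all indices.
Note that $\delta_n\le C\delta q_n$.

Define masses by $\mu_{n-1}=\omega_{n-1}R_n/f(R_n)$ and $m_n=\mu_n-\mu_{n+1}$. Then
$\mu_0=1$ and $\nu_n:=\mu_n/\mu_{n-1}\in[\delta_n^2,2\delta_n]$. An
\emph{$n$-chain} consists of particles $x_0<\dots<x_{n-1}\le x_n$ with masses
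$m_0,\dots,m_{n-1},\mu_n$. In sums over an $n$-chain, $m_n$ stands for $\mu_n$. We
use the Jacobi coordinates
\[
s_a=\langle x_j\rangle_{j\ge a}-x_{a-1},\qquad1\le a\le n,
\]
where the bracket is the mass-weighted average. Then $x=\sum_as_ah_a$, where
$h_a(j)$ equals $0$ for $j<a-1$, $-\nu_a$ for $j=a-1$, and $1-\nu_a$ for $j\ge a$.
The vectors $h_a$ are orthogonal for the mass-weighted scalar product, with
squared norms $\bar m_a=(1-\nu_a)\mu_a$. If $s_n=0$, the chain is an $(n-1)$-chain
with the same coordinates $s_1,\dots,s_{n-1}$. We put $P_a=\bar m_aR_a^2$, so that
\begin{equation}\label{P}
\delta_a^3\le\sqrt{P_{a+1}/P_a}\le\delta_a .
\end{equation}

Let $y_a=(s_a/R_a)^{1+q_a}$ and $\theta_a=\sqrt\delta\sum_{b\le a}b^{-2}$. An
$n$-chain is \emph{admissible} if $|\log y_a|\le\theta_a$ for $a<n$ and
$y_n\le e^{\theta_n}$. In this case, for $a<n$ and $j\ge a$, the distance
$x_j-x_{a-1}=s_a+O(R_{a+1})$ lies in $[R_a/2,2R_a]$. Averaging \eqref{ode} gives
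\begin{equation}\label{sdot}
\begin{aligned}
\dot s_a&=G_as_a-\mu_{a-1}f(s_a)(1+O(\delta_a)),\\
G_a&=1+\sum_{b<a}\frac{\omega_b-\omega_{b-1}}{y_b}\,(1+O(\delta_b)).
\end{aligned}
\end{equation}
The term of index $b$ is $m_{b-1}$ times an average of $-f'$ near $s_b$. The error
$O(\delta_a)$ in the first line is absent for $a=n$. The quotient
$G_a/\omega_{a-1}$ is a convex combination of $1$ and of the numbers
$(1+O(\delta_b))/y_b$. Therefore
\begin{equation}\label{G}
|\log(G_a/\omega_{a-1})|\le\theta_a-\tfrac12\sqrt\delta\,a^{-2}.
\end{equation}

\begin{lemma}\label{matrix}
Consider two admissible $n$-chains solving \eqref{ode}, and let
$\zeta_a=\sqrt{\bar m_a}(s_a-\tilde s_a)$. There is a symmetric matrix $A(t)$ such
that $\dot\zeta_a=\sum_bA_{ab}\zeta_b$ and, with the convention $A_{00}=1$,
\begin{gather}
-A_{ab}\asymp q_a\omega_a\sqrt{P_b/P_a}\,(s_b+\tilde s_b)/R_b
\qquad(a<b\le n),\label{off}\\
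A_{aa}\le C\omega_a,\qquad A_{aa}-A_{a-1,a-1}\ge cq_a\omega_a .\label{diag}
\end{gather}
For $a=n$, the equation and \eqref{diag} are asserted only when
$s_n,\tilde s_n\ge R_n/2$.
\end{lemma}

\begin{proof}
Let $k_{lj}$ be the mean of $-f'$ between $x_j-x_l$ and $\tilde x_j-\tilde x_l$.
Subtracting the equations gives
\[
A_{ab}=\one_{a=b}+\frac1{\sqrt{\bar m_a\bar m_b}}\sum_{l<j}m_lm_jk_{lj}
(h_a(j)-h_a(l))(h_b(j)-h_b(l)).
\]
The pair $(n-1,n)$ enters only $A_{nn}$. For $a<b$ the formula becomes
\[
A_{ab}=\sqrt{\bar m_b/\bar m_a}\sum_{l<a}m_l(1-\nu_a-h_a(l))
\big(\langle k_{lj}\rangle_{j\ge b}-k_{l,b-1}\big).
\]
On $[R_{l+1}/2,2R_{l+1}]$ we have $m_lf''\asymp q_{l+1}\omega_{l+1}/R_{l+1}$. So
the term of index $l$ in the sum is nonpositive and of size
$(s_b+\tilde s_b)q_{l+1}\omega_{l+1}/R_{l+1}$. The term $l=a-1$ dominates, which
gives \eqref{off}.

On the diagonal, $A_{aa}-1$ is the sum of
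$\mu_{a-1}\langle k_{a-1,j}\rangle_{j\ge a}$ and, for each $l<a-1$, of $m_l$ times
an average of $k_{lj}$ over $j\ge a-1$. Replacing $j$ by $n$ in these terms causes
relative errors $O(\delta_a)$. Thus
$A_{aa}=1+\sum_{b\le a}m_{b-1}k_{b-1,n}+O(\delta_a\omega_a)$. Since
$m_{b-1}k_{b-1,n}\asymp q_b\omega_b$, we obtain \eqref{diag}.
\end{proof}

Write $\zeta_{<a}=(\zeta_1,\dots,\zeta_{a-1})$. From \eqref{P}, Lemma \ref{matrix}
and Gershgorin's theorem we get
\begin{equation}\label{gersh}
\sum_{b\ne a}|A_{ab}|\le C\delta_a\omega_a,\qquad
\big\|(A_{bb'})_{b,b'\le a}\big\|\le A_{aa}+C\delta_a\omega_a .
\end{equation}

Near a collision we replace $s_n$ by
$v=\frac{f(R_n)}{R_n}\int_0^{s_n}ds/f(s)$. Then
\begin{equation}\label{v}
\dot v=G_n\varphi(v)-\omega_{n-1},\qquad
\varphi(v)=\frac{s_nf(R_n)}{R_nf(s_n)},\qquad0\le\varphi'\le2 .
\end{equation}
If $s_n\le R_n/2$, then $\varphi\le2/3$ and $\dot v\le-\omega_n/8$. The value of
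$v$ at $s_n=R_n/2$ lies in $[1/8,2/3]$.

We have $G_n=1-\sum_{l<n-1}m_l\int_0^1f'(x_{n-1}-x_l+us_n)\,du$, so that
$|\partial G_n/\partial s_a|\le C\omega_n/R_a$ for $a\le n$. Also
$|s_n^2-\tilde s_n^2|\le CR_n^2|v-\tilde v|$, because $sf(s)$ is nondecreasing. By
\eqref{off} and \eqref{v}, the quantities $\Delta=v-\tilde v$ and
$z=|\zeta_{<n}|/\sqrt{P_{n-1}}$ therefore satisfy, as long as
$s_n,\tilde s_n>0$,
\begin{equation}\label{merge}
|\dot\Delta|\le C\omega_n(|\Delta|+z),\qquad
|\dot z|\le C\omega_n(z+\delta^2|\Delta|).
\end{equation}
The same bounds show that the vector field in the variables
$(s_1,\dots,s_{n-1},v)$ is Lipschitz on the admissible region, up to $v=0$.

\begin{lemma}\label{backward}
Let $\mathbf t\in Q_N:=\prod_{n=1}^N[T_n-1/\omega_n,T_n+1/\omega_n]$ and
$t_{N+1}=0$. There is a solution of \eqref{ode}, depending continuously on
$\mathbf t$, which is a single particle after $t_1$ and an admissible $n$-chain on
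$[t_{n+1},t_n]$, with $s_n$ vanishing first at $t_n$. Moreover $s_n>R_n/2$ before
the time $t_n-C/\omega_n$, and $|\log y_n|\le\theta_n$ before the time
$t_n-C\ell_n/\omega_n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. At time $t_n$ we split the last particle, that is,
we solve the Lipschitz system backward from $v=0$. For $s_a\ge R_a/2$ we have
$\mu_{a-1}f(s_a)/s_a=\omega_{a-1}/y_a$. So \eqref{sdot} and \eqref{G} give
$\pm\dot s_a>0$ when $\log y_a=\pm\theta_a$, and the backward solution cannot
leave the admissible region.

By \eqref{v}, $s_n$ reaches $R_n/2$ within a backward time $C/\omega_n$. From then
on $\dot y_n\le\omega_n(y_n/y_*-1)$, where
$\log y_*=-\theta_n+\frac12\sqrt\delta\,n^{-2}$. Hence $\log y_n$ enters
$[-\theta_n,\theta_n]$ within a backward time $C\ell_n/\omega_n$, and stays there.
For large $\Gamma$ this happens before $t_{n+1}$ is reached, so the induction
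continues.
\end{proof}

\subsection{Non-uniqueness}

The next lemma says that a perturbation issued from the end of the chain is
amplified each time it is passed to the previous particle.

\begin{lemma}\label{cascade}
Suppose that the solutions associated with $\mathbf t,\tilde{\mathbf t}\in Q_N$
satisfy $s_a(0)=\tilde s_a(0)$ for $a<N$ and $s_N(0)\ne\tilde s_N(0)$. Then
$|t_n-\tilde t_n|<1/\omega_n$ for $2\le n\le N$.
\end{lemma}

\begin{proof}
Let $\tau_n=\max(t_n,\tilde t_n)$, and let $t'_n$ be the first time at which
$\min(s_n,\tilde s_n)=R_n/2$. By Lemma \ref{backward}, both solutions are
admissible $n$-chains on $[\tau_{n+1},\tau_n]$, and
\[
t'_n-\tau_{n+1}\ge\frac{\Gamma\ell_n}{2q_n\omega_n},\qquad
\tau_n-t'_n\le\frac C{\omega_n}.
\]
We prove by downward induction on $n$ that
\begin{equation}\label{cone}
|\zeta_{<n}|\le|\zeta_n|\ne0\qquad\text{at time }\tau_{n+1}.
\end{equation}
This holds for $n=N$. Assume it for some $n$. Exchanging the two solutions if
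necessary, we may suppose $\zeta_n>0$.

\medskip\noindent{\bf Growth.}
On $[\tau_{n+1},t'_n]$, by \eqref{diag} and \eqref{gersh}, the difference
$\zeta_n-|\zeta_{<n}|$ has positive derivative whenever it vanishes. So the
inequality in \eqref{cone} persists, and
\begin{equation}\label{growth}
\dot\zeta_n/\zeta_n=A_{nn}+O(\delta_n\omega_n),\qquad
\zeta_n(t'_n)\ge\delta_n^{-c\Gamma}\zeta_n(\tau_{n+1}).
\end{equation}
This step is also valid for $n=1$. In the next two steps $n\ge2$.

\medskip\noindent{\bf Collision.}
At time $t'_n$ we have $\Delta\asymp\zeta_n/\sqrt{P_n}$ and $z\le C\delta\Delta$.
The first collision occurs within a time $C/\omega_n$. Until then, \eqref{merge}
shows that $z/\Delta$ remains $O(\delta)$, and hence that
\begin{equation}\label{Delta}
\Delta(t)\asymp\zeta_n(t'_n)/\sqrt{P_n}.
\end{equation}
Afterwards $\tilde s_n=0\le s_n$. Thus $\zeta_n\ge0$ on all of
$[\tau_{n+1},\tau_n]$.

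\medskip\noindent{\bf Transmission.}
Let $p=-\zeta_{n-1}-|\zeta_{<n-1}|$. By \eqref{P} and \eqref{off},
$A_{n-1,n}\le0$ and $\sum_{a<n-1}|A_{an}|\le\frac12|A_{n-1,n}|$. Using
\eqref{gersh} and $|\zeta_{n-1}|\le|p|+|\zeta_{<n-1}|$, we get on
$[\tau_{n+1},\tau_n]$
\begin{align*}
\dot p\ge{}&A_{n-1,n-1}\,p-C\delta_n\omega_n|p|+\tfrac12|A_{n-1,n}|\,\zeta_n\\
&+(A_{n-1,n-1}-A_{n-2,n-2}-C\delta_n\omega_n)\,|\zeta_{<n-1}| .
\end{align*}
The last term is nonnegative by \eqref{diag}. On $[\tau_{n+1},t'_n]$ we have
$|A_{n-1,n}|\ge2\delta_n^C\omega_n$. By \eqref{growth}, the ratio
$\varrho=p/\zeta_n$ satisfies there
\[
\dot\varrho\ge-\beta(t)\varrho+\delta_n^C\omega_n,\qquad
cq_n\omega_n\le\beta(t)\le C\omega_n,\qquad\varrho(\tau_{n+1})\ge-2 .
\]
Hence $\varrho(t'_n)\ge c\delta_n^C-2\delta_n^{c\Gamma}$. On $[t'_n,\tau_n]$ we
only use $\dot p\ge-C\omega_n|p|$. For large $\Gamma$, and with a larger constant
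$C$, we conclude that
\begin{equation}\label{transmit}
|\zeta_{n-1}(\tau_n)|\ge p(\tau_n)\ge\delta_n^C\,\zeta_n(t'_n)>0 .
\end{equation}
This proves \eqref{cone} for $n-1$.

\medskip\noindent{\bf Conclusion.}
Suppose that $|t_n-\tilde t_n|\ge1/\omega_n$ for some $n\ge2$. At the first of the
two collisions we have $|\Delta|\ge1/8$, since $\dot v\le-\omega_n/8$ whenever
$0<v\le1/8$. So $|\zeta_n(t'_n)|\ge c\sqrt{P_n}$ by \eqref{Delta}. Now
\eqref{transmit}, \eqref{P} and \eqref{growth} at level $n-1$ give
\[
|\zeta_{n-1}(t'_{n-1})|\ge\delta_n^{C-c\Gamma}\sqrt{P_{n-1}} .
\]
Admissibility implies $|\zeta_{n-1}|\le2\sqrt{P_{n-1}}$. For large $\Gamma$ this
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonuniq}]
The map $\Psi:Q_N\to\RR^N$, $\mathbf t\mapsto(s_a(0))_{a\le N}$, is continuous. It
is injective, because a finite system of sticky particles is determined by its
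initial state. By invariance of domain, the image of the interior of $Q_N$ is a
bounded open set. Let $\mathbf T=(T_1,\dots,T_N)$. The half-line from
$\Psi(\mathbf T)$ in the direction of the last coordinate leaves this open set at
a point $\Psi(\tilde{\mathbf t}^N)\ne\Psi(\mathbf T)$, with
$\tilde{\mathbf t}^N\in\partial Q_N$. Lemma \ref{cascade} forces
$|\tilde t^N_1-T_1|=1/\omega_1$.

Along a subsequence, $\tilde t^N_n\to\tilde t_n$ for every $n$. The construction
of Lemma \ref{backward}, applied to the infinite sequences $(T_n)$ and
$(\tilde t_n)$, gives two sticky particle solutions for $t>0$. They are the limits
of the finite ones. They collapse to a single particle at the different times
$T_1$ and $\tilde t_1$.

Before the collision of level $a+1$ we have $|\dot s_a|\le C\omega_aR_a$,
uniformly in $N$. So in the limit $s_a(0^+)$ and $\tilde s_a(0^+)$ exist and are
equal for every $a$. Since $x=\sum s_ah_a$, with $|h_a|\le1$ and $s_a\le2R_a$, both
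solutions converge as $t\to0$ to the same measure. Their supports have diameter at
most $2$.

Finally, by \eqref{sdot}, the time integral of the total interaction between the
particle $a-1$ and the later ones is at most $C(1+\omega_a(T_1+1))R_a$. This is
summable in $a$, because $\omega_a\le2^a$. Hence both curves are solutions of
\eqref{eq}. In case (a) this is understood after the change of variables described
above, with the solutions continued by $\delta_0$ after their collapse.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{poincare}
Let $\rho$ be a finitely supported probability measure, and let $0<r\le R$. With
the notation of Section \ref{sec:proof},
\begin{enumerate}
\item[(i)] $\displaystyle E_r(u)\le64\iint_{|x-y|\le2r}\chi(x,y)|u_{xy}|^2$;
\item[(ii)] $\displaystyle\frac1{rR}\iint_{|x-y|\le r}m_R(x)|u_{xy}|^2
\le\frac2{r^2}E_r(u)+\frac4{R^2}E_{2R}(u)$.
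\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be points of the support with $|x-y|\le r$, and put
$m=\max(m_r(x),m_r(y))$.

(i) By Lemma \ref{geom}, the set $\{z\ne x:\chi(x,z)\le m/8\}$ has mass at most
$m/4$. The same holds with $y$ in place of $x$. Remove these two sets from a ball
of radius $r$ and mass $m$ centered at $x$ or $y$. What remains has mass at least
$m/2$, and its points $z$ satisfy
\[
m|u_{xy}|^2\le16\big(\chi(x,z)|u_{xz}|^2+\chi(y,z)|u_{yz}|^2\big).
\]
Let $G(x)=\int_{|z-x|\le2r}\chi(x,z)|u_{xz}|^2\rho(dz)$. Averaging in $z$ gives
\[
m|u_{xy}|^2\le32\Big(\frac{G(x)}{m_r(x)}+\frac{G(y)}{m_r(y)}\Big).
\]
Integration over $|x-y|\le r$ proves (i).

(ii) The pairs with $m_R(x)/R\le m/r$ contribute at most $2E_r(u)/r^2$. For the
other pairs we use
\[
m_R(x)|u_{xy}|^2\le2\int_{|z-x|\le R}|u_{xz}|^2\rho(dz)
+2\int_{|z-y|\le2R}|u_{yz}|^2\rho(dz).
\]
Such a pair satisfies $m_r(x)\le\frac rRm_R(x)$ and
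$m_r(y)\le\frac rRm_{2R}(y)$. Integrate the first term in $y$ first, and the
second term in $x$ first. The total contribution is at most
$2R^{-2}(E_R(u)+E_{2R}(u))$.
\end{proof}

The last lemma uses the representation of Schur multipliers by Fourier integrals,
a standard device for matrix inequalities \cite{BP}.

\begin{lemma}\label{abstract}
Let $H\ge1$, $L\ge0$, $\BB\ge0$, $K$ and $\bar K$ be time-dependent symmetric
operators on a Euclidean space, with $H$ locally Lipschitz in time. Assume (a)--(c)
of Lemma \ref{operators}. There are $\sigma_0,\eta_0>0$ such that, if
$\sigma\le\sigma_0$ and $\eta\le\eta_0$, every solution of $\dot\xi=-L\xi-K\xi$
satisfies \eqref{energy}. The numbers $\sigma_0$, $\eta_0$ and the constants in
\eqref{energy} depend only on the constants in (a)--(c).
\end{lemma}

\begin{proof}
Let $0<\sigma\le1/2$. Put $d\nu(\tau)=\pi^{-1}\sin(\pi\sigma)\tau^{-\sigma}d\tau$
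on $(0,\infty)$, $u_\tau=(\tau+H)^{-1}\xi$ and $Q=\int\BB[u_\tau]\,d\nu$. The
spectral theorem gives
\begin{gather*}
\int u_\tau\,d\nu=H^{-\sigma}\xi,\qquad\int H[u_\tau]\,d\nu=\sigma\EE,\\
\int\|Hu_\tau\|^2d\nu=\sigma H^{1-\sigma}[\xi],\qquad
\int\tau H[u_\tau]\,d\nu=(1-\sigma)H^{1-\sigma}[\xi].
\end{gather*}
In particular $\sigma H^{1-\sigma}[\xi]\le CQ$ by (a). Differentiating the
resolvent and using (b), we get
\begin{equation}\label{dE}
\dot\EE\le-cQ+C\Lambda\EE-2\langle H^{-\sigma}\xi,K\xi\rangle
-2\langle H^{-\sigma}\xi,L\xi\rangle .
\end{equation}

\noindent{\bf The term with $K$.}
Since $\xi=\tau u_\tau+Hu_\tau$, property (a) gives
\[
|\langle H^{-\sigma}\xi,K\xi\rangle|\le C\eta Q+I,\qquad
I:=\int\tau\bar K[u_\tau]\,d\nu\le\eta H^{1-\sigma}[\xi].
\]
We also need a second bound for $I$. Expanding $\bar K[\tau u_\tau+Hu_\tau]$ and
using $\bar K\ge0$ gives
$\tau\bar K[u_\tau]\le\tau^{-1}\bar K[\xi]+2\|\bar Ku_\tau\|\,\|Hu_\tau\|$. We use
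this for $\tau\ge1$. For $\tau<1$ we use
$\tau\bar K[u_\tau]\le\|\bar Ku_\tau\|\,\|Hu_\tau\|$. As
$\int_1^\infty\tau^{-1}d\nu\le1$, we obtain $I\le\bar K[\xi]+C\eta Q$.

\medskip\noindent{\bf The term with $L$.}
We work in an orthonormal eigenbasis of $H$, with eigenvalues $h_i$. Put
$\vartheta_{ij}=\log(h_i/h_j)$, $\zeta=H^{-(1+\sigma)/2}\xi$ and $D=HL-LH$. Direct
computation gives
\[
Q=\sum_{i,j}\frac{\sinh(\sigma\vartheta_{ij}/2)}{\sinh(\vartheta_{ij}/2)}
\,\BB_{ij}\zeta_i\zeta_j,
\]
and
\begin{align*}
Q':=2\langle H^{-\sigma}\xi,L\xi\rangle-2L[H^{-\sigma/2}\xi]
&=\sum_{i,j}\big(h_i^{-\sigma/2}-h_j^{-\sigma/2}\big)^2L_{ij}\xi_i\xi_j\\
&=\sum_{i,j}\frac{\cosh(\sigma\vartheta_{ij}/2)-1}{\sinh(\vartheta_{ij}/2)}
\,D_{ij}\zeta_i\zeta_j .
\end{align*}
The quotients are extended by continuity at $0$. We use the classical integral
\cite[\S3.983]{GR}
\[
\frac{\sinh(s\vartheta/2)}{\sinh(\vartheta/2)}
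=\int_\RR p_s(y)e^{\mathrm iy\vartheta}dy,\qquad
p_s(y)=\frac{\sin\pi s}{\cosh2\pi y+\cos\pi s}.
\]
Multiply it by $\vartheta/2$, integrate over $s\in(0,\sigma)$, and integrate by
parts in $y$. This gives
\[
\frac{\cosh(\sigma\vartheta/2)-1}{\sinh(\vartheta/2)}
=\mathrm i\int_\RR q(y)e^{\mathrm iy\vartheta}dy,\qquad
q=\frac12\int_0^\sigma p_s'\,ds .
\]
For $s\le\sigma\le1/2$ we have $|p_s'|\le2\pi p_s\le2\pi p_\sigma$, so
$|q|\le\pi\sigma p_\sigma$. Let $z_1(y)$ and $z_2(y)$ be the real and imaginary
parts of $H^{\mathrm iy}\zeta$. Then $Q=\int p_\sigma(\BB[z_1]+\BB[z_2])\,dy$.
Since $D$ is antisymmetric, (c) gives
\[
|Q'|\le2\int|q|\,|\langle Dz_1,z_2\rangle|\,dy\le C\sigma Q .
\]
As $L\ge0$, it follows that $-2\langle H^{-\sigma}\xi,L\xi\rangle\le C\sigma Q$.

We insert these bounds in \eqref{dE}. For small $\sigma$ and $\eta$, the terms
$C(\sigma+\eta)Q$ are absorbed by half of $cQ$. The other half controls
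$\sigma H^{1-\sigma}[\xi]$, and \eqref{energy} follows.
\end{proof}

\end{document}
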